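\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim*}{Claim}

\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Dyn}{\mathcal{D}yn}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sch}{\mathbf{t}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

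\begin{document}
\title{Realizing descendants by parabolic renormalization in the multicritical case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a parabolic map is conjugate on its immediate basin to a composition of finite Blaschke products. Ch\'eritat and Roesch proved that the composition types of its parabolic renormalization form a disjoint collection of descendants of the original type. We show that this is the only restriction. Every such collection is realized by a polynomial, with any rational rotation number, any number of cycles of petals that the collection allows, and any prescribed Blaschke products. The same holds after any finite number of renormalizations. We also prove that the restriction applies to every parabolic map that is cover-equivalent to a renormalization. This answers two questions of Ch\'eritat and Roesch.
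\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

The perturbations of a map $f$ with a parabolic fixed point are governed by its horn maps. Suitably normalized, a horn map has a parabolic fixed point itself, and is then called a parabolic renormalization $Rf$ of $f$. To iterate $R$ one needs to know what the immediate basins of $Rf$ can look like.

Shishikura \cite{Shi} showed that if the immediate basin of $f$ is a disk on which $f$ has degree two, then the same is true of $Rf$. This was developed by Lanford and Yampolsky \cite{LY}, and in higher unicritical degree by Ch\'eritat \cite{Che}. The case of several critical points was treated by Ch\'eritat and Roesch \cite{CR}. For $\tau=d_m\circ\cdots\circ d_1$, their class $\Dyn_\tau$ consists of the maps with one cycle of attracting axes whose return map to an immediate basin is conjugate to a composition of Blaschke products of degrees $d_1,\dots,d_m$. A descendant of $\tau$ is obtained by splitting the critical points of each factor into groups, discarding some groups and ordering the others.

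\begin{theorem}[{\cite[Theorems 2.18, 5.1 and 5.2]{CR}}]\label{thm:CR}
If $f\in\Dyn_\tau$, then on each of its immediate basins $Rf$ is equivalent to a finite Blaschke product, and these products have types that form a disjoint collection of descendants of $\tau$.
\end{theorem}

Two questions about this theorem are left open in \cite[Sections 2.6 and 5]{CR}.
\begin{enumerate}
\item Does every descendant occur?
\item Does the conclusion hold for all parabolic maps that are cover-equivalent to $Rf$, that is, of the form $Rf\circ\varphi$ with $\varphi$ a conformal isomorphism?
\end{enumerate}

The hyperbolic analogue of the first question has a complete answer. Poirier realized every reduced mapping scheme by a polynomial, and Milnor parametrized the corresponding hyperbolic component by Blaschke products \cite{Mil}. For horn maps, the closest works that we know concern families with one parameter. Buff, \'Ecalle and Epstein \cite{BEE} studied limits of degenerate parabolic quadratic rational maps, and Zhang \cite{Zh2} studied the escaping locus of cubic Lavaurs maps. The pictures in \cite{CR} display the possible types for cubic polynomials.

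\subsection{Summary of results}

Both questions have a positive answer. More precisely, Theorem~\ref{thm:main} turns Theorem~\ref{thm:CR} into an equivalence. It characterizes the Blaschke products themselves, and not only their types. A family of Blaschke products describes the immediate basins of $Rf$ for some $f\in\Dyn_\tau$ if and only if it satisfies the conclusion of Theorem~\ref{thm:CR} and has a critical point in each cycle. The list stays the same if $f$ is required to be a polynomial of degree $d_1\cdots d_m$, and also if $Rf$ is replaced by any cover-equivalent map. The exceptional case, where $Rf$ has several cycles of petals, is included.

Theorem~\ref{thm:tower} shows that iteration of $R$ creates no further restriction: any finite succession of descendants is followed by the renormalizations of a single polynomial. In Section~\ref{sec:gen} we treat infinite successions, and we extend Theorem~\ref{thm:CR} to maps with several cycles of petals and to the other attracting and parabolic cycles of $Rf$.

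Several ideas are borrowed. The virtual basins of Section~\ref{sub:cover} go back to Douady and Lavaurs, and their use to decompose $Rf$ is that of \cite{CR}. Our observation is that they make sense over any simply connected domain, whether it is invariant or not. The deformations of horn maps and of towers come from Epstein's thesis \cite{Ep}. Exchanging Blaschke products by surgery is a method of Douady, Hubbard, McMullen \cite{Mc} and Milnor \cite{Mil}. We create petals by pinching an attracting fixed point along a star, as is done for rational maps in \cite{Pe,CT,Zh1}. The convergence theorems of those articles are not about horn maps, and we replace them with a direct argument based on Lemma~\ref{lem:notid}.

\section{Definitions and main result}

A \emph{disk} is a Riemann surface isomorphic to the upper half-plane $\HH$. The unit disk is $\D$, and $E(w)=e^{2\pi\ii w}$. Two maps are \emph{equivalent} if they differ by conformal isomorphisms in the domain and in the range, and \emph{cover-equivalent} if they differ by an isomorphism in the domain only.

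\subsection{Parabolic fixed points}

A \emph{parabolic map} of rotation number $p/q$ (in lowest terms) is a holomorphic map $f\colon\dom f\to\C$ such that $f(0)=0$, $f'(0)=E(p/q)$ and $f^q\ne\id$ near $0$. The open set $\dom f\subset\C$ need not be connected. There are $kq$ attracting axes for some $k\ge1$. We number them counterclockwise by $j\in\Z/kq\Z$, and write $B_j$ for their immediate basins. Then $f(B_j)\subset B_{j+kp}$, so the cycles of axes are the classes modulo $k$. The whole parabolic basin is $B_f$, and $B_f^*=\bigcup_jB_j$.

\subsection{Parabolic renormalization}\label{sub:ren}

Suppose that $f$ has one cycle of axes, of length $s$. Let $\phi\colon B_0\to\C$ be an attracting Fatou coordinate of $f^s$. Take the repelling axis adjacent to $B_0$ on the side where $\Im\phi\to+\infty$. Let $\Pi$ be a small petal of this axis, which a Fatou coordinate $\phi_\rep$ maps onto a left half-plane. Both coordinates conjugate $f^s$ to $w\mapsto w+1$. Define
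\[
\alpha\colon B_f\to\C^*,\qquad \beta\colon\Pi\to\C^*
\]
by $\alpha=E\circ\phi$ on $B_0$, $\alpha\circ f=\alpha$, and $\beta=E\circ\phi_\rep$. The \emph{full upper horn map} $F$ is defined on $\{0\}\cup\beta(\Pi\cap B_f)$ by
\[
F\circ\beta=\alpha,\qquad F(0)=0 .
\]
It is holomorphic, $F'(0)\neq0$, and it is unique up to linear maps in the domain and in the range. Its restriction to the component of its domain that contains $0$ is the \emph{principal} horn map. When $F'(0)=E(p/q)$ we denote these two maps by $\wh R_{p/q,+}f$ and $R_{p/q,+}f$. The second one is the renormalization of \cite{CR}.

Lower horn maps and $R_{p/q,-}$ are defined with the other side of $B_0$ and with $E(-w)$. Complex conjugation exchanges the two cases, so we write the proofs for upper horn maps. Restricting $f$ to the component of $\dom f$ that contains $0$ changes neither its immediate basins nor its principal horn maps. Hence we may iterate $\wh R$ in place of $R$, and restrict at the end.

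\subsection{Blaschke models}\label{sub:models}

Let $\NN$ be the set of self-maps of $\HH$ of the form
\[
H(z)=z-\sum_{l=1}^{d-1}\frac{a_l}{z-x_l},\qquad d\ge1,\quad a_l>0,\quad x_1<\dots<x_{d-1}.
\]
Apart from the identity, these are the finite Blaschke products of $\HH$ for which $\infty$ is a parabolic point with two attracting axes.

\begin{definition}
A \emph{chain} is a self-map $\Gamma$ of a finite disjoint union $X$ of copies of $\HH$ which permutes the copies, and whose restrictions to them, called \emph{links}, belong to $\NN$. Every cycle must contain a link of degree at least $2$. A \emph{model} of a parabolic map $f$ is a chain together with a conformal identification of the $B_j$ with distinct half-planes of $X$, such that every cycle meets $B_f^*$ and $f|_{B_f^*}$ is the first return map of $\Gamma$.
\end{definition}

Suppose that a finite Blaschke product has no interior fixed point, and that the hyperbolic distance between consecutive points of some orbit tends to $0$. Then it has a parabolic point with two attracting axes. This applies to a proper return map of a simply connected immediate basin; see \cite[Lemma 2.9 and Appendix A]{CR}. A cycle of proper maps between disks with such a return map is a chain in suitable coordinates. To see this, put the parabolic point and its images at $\infty$, and normalize the links one after the other by real affine maps. The last link is then normalized automatically.

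\begin{definition}
A parabolic map $g$ of rotation number $p/q$ is \emph{described} by a family $(H_j)_{j\in\Z/kq\Z}$ in $\NN$ if it has exactly $kq$ attracting axes and, for some counterclockwise numbering, there are isomorphisms $u_j\colon B_j\to\HH$ with $u_{j+kp}\circ g=H_j\circ u_j$.
\end{definition}

\subsection{Composition type}

A \emph{type} is a finite sequence of integers $d_b\ge2$, written $\tau=d_m\circ\dots\circ d_1$. Put $\deg\tau=d_1\cdots d_m$. A map between disks \emph{has type} $\tau$ if it is a composition of proper maps between disks of these degrees, in this order. We allow the empty type, which is that of an isomorphism. It is needed when $q>1$, since an immediate basin may then contain no critical point. The class $\Dyn_\tau$ consists of the parabolic maps with one cycle of axes whose return map to $B_0$ has type $\tau$, for some choice of $B_0$.

\begin{definition}
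A finite family of types $(\tau_j)$ \emph{descends} from $\tau$ if every entry of every $\tau_j$ can be assigned to an index $b\in\{1,\dots,m\}$ so that, for all $b$,
\[
\sum_{e\text{ assigned to }b}(e-1)\le d_b-1 .
\]
\end{definition}

In the language of \cite{CR}, the non-empty $\tau_j$ form a disjoint collection of descendants of $\tau$.

\begin{definition}
A \emph{scheme} of rotation number $p/q$ with $k$ cycles is a family of types $\sch=(\tau_j)_{j\in\Z/kq\Z}$ which has a non-empty member in every class modulo $k$. A family $(H_j)$ has scheme $\sch$ if each $H_j$ has type $\tau_j$. A parabolic map has scheme $\sch$ if such a family describes it. A model has scheme $\sch$ if $\tau_j$ lists the degrees greater than $1$ of its links from $B_j$ to $B_{j+kp}$. When $k=1$, we write $|\sch|$ for the concatenation of the $\tau_j$ along the cycle.
\end{definition}

\subsection{Main result}

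\begin{theorem}\label{thm:main}
Fix a non-empty type $\tau$, a rational number $p/q$, a sign $\pm$ and an integer $k\ge1$. For a family $(H_j)_{j\in\Z/kq\Z}$ in $\NN$, the following are equivalent.
\begin{enumerate}
\item[(a)] It describes $R_{p/q,\pm}f$ for some polynomial $f\in\Dyn_\tau$ of degree $\deg\tau$ with $f'(0)=1$.
\item[(b)] It describes $R_{p/q,\pm}f$ for some $f\in\Dyn_\tau$.
\item[(c)] It describes a parabolic map of rotation number $p/q$ that is cover-equivalent to a principal horn map of some $f\in\Dyn_\tau$.
\item[(d)] It has a scheme that descends from $\tau$.
\end{enumerate}
Moreover, every parabolic map that is cover-equivalent to a principal horn map of some $f\in\Dyn_\tau$ has a scheme that descends from $\tau$.
\end{theorem}

For example, put $c=\sum_b(d_b-1)$. As $f$ ranges over $\Dyn_\tau$, the number of cycles of axes of $R_{p/q,\pm}f$ takes exactly the values $1,\dots,c$. Since $e\le2^{e-1}$, the largest degree of a return map to an immediate basin is exactly $2^c$. Thus there is a polynomial of degree $d$ whose renormalization has $d-1$ cycles of petals, and one whose renormalization has degree $2^{d-1}$ on its immediate basin.

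The implication (d)$\Rightarrow$(a) is the case $n=1$ of the next statement.

\begin{theorem}\label{thm:tower}
Let $\tau$ be a non-empty type. For $1\le i\le n$, let $\eps_i$ be a sign and let $\sch_i$ be a scheme of rotation number $p_i/q_i$, with one cycle if $i<n$. Assume that $\sch_1$ descends from $\tau$ and that $\sch_{i+1}$ descends from $|\sch_i|$. Let $(H_j)$ be any family in $\NN$ with scheme $\sch_n$.

Then there is a polynomial $f_0\in\Dyn_\tau$ of degree $\deg\tau$, with $f_0'(0)=1$, such that $f_i=R_{p_i/q_i,\eps_i}f_{i-1}$ has scheme $\sch_i$ for $1\le i\le n$, and $f_n$ is described by $(H_j)$.
\end{theorem}

\section{Tools}

\subsection{Simply connected domains and inverse branches}

We use the following consequences of the argument principle without further mention; see \cite[Section 3.5]{CR}. If $g\colon U\to\C$ is holomorphic on a simply connected plane domain, then every component of the preimage of a simply connected domain is simply connected. So is every component of an attracting or parabolic basin of $g$.

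Call a holomorphic function $\Phi$ on a domain containing $0$ \emph{admissible} if it satisfies these conditions:
\begin{itemize}
\item $\Phi^{-1}(0)=\{0\}$ and $\Phi'(0)\ne0$;
\item $\Phi$ has finitely many critical values;
\item for every disk $D\subset\C^*$, each component of $\Phi^{-1}(D)$ is a disk mapped properly onto $D$.
\end{itemize}
A composition of admissible maps is admissible, once restricted to the component of its domain that contains $0$. Let $\rho(\Phi)$ be the radius of the largest round disk centred at $0$ on which $\Phi$ has an inverse branch fixing $0$. It is finite unless $\Phi$ is linear.

The next lemma says that colliding critical values cannot cancel each other.

\begin{lemma}\label{lem:notid}
Let $\Phi_n$ be admissible maps with a bounded number of critical values and with $\rho(\Phi_n)=1$. Then their inverse branches $\xi_n\colon\D\to\C$ fixing $0$ do not converge to the identity.
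\end{lemma}

\begin{proof}
For each $n$ there is $v_n\in\partial\D$ near which $\xi_n$ does not extend as an inverse branch. Pass to a subsequence such that $v_n\to v$ and the critical values converge in $\wh\C$. Choose $r<1/3$ so that, for large $n$, there is no critical value in $\{r\le|z-v|<3r\}$. Put $D=\{|z-v|<3r\}$.

Let $W_n$ be the component of $\Phi_n^{-1}(D)$ containing $\xi_n(D\cap\D)$. For large $n$ it has degree at least $2$ over $D$, because $v_n\in D$. The part of $W_n$ over $\{r<|z-v|<3r\}$ is connected, since it is a disk minus finitely many disjoint closed Jordan domains. Hence continuing $\xi_n$ once around $\{|z-v|=2r\}$ gives a different inverse branch $\xi_n^*$ on a small fixed disk $\Delta\subset\D$. In particular $\xi_n(\Delta)\cap\xi_n^*(\Delta)=\emptyset$.

The continuation takes place along a fixed finite sequence of disks. On each of them the branches are univalent and omit $0$, so they form a normal family. If $\xi_n\to\id$, then Vitali's theorem gives $\xi_n^*\to\id$ too. This contradicts the disjointness.
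\end{proof}

\subsection{Finite type maps}

Let $f$, $s$, $\Pi$, $\alpha$ and $\beta$ be as in Section~\ref{sub:ren}.

\begin{lemma}\label{lem:back}
Let $D$ be a disk and let $\sigma_n\colon D\to B_f$ be univalent maps with $f^s\circ\sigma_{n+1}=\sigma_n$. Suppose that for some $z_0$ we have $\sigma_n(z_0)\in\Pi$ for all large $n$. Then every compact $K\subset D$ satisfies $\sigma_n(K)\subset\Pi$ for all large $n$.
\end{lemma}

\begin{proof}
We may assume that $K$ is connected and contains $z_0$. We have $\sigma_n(z_0)\to0$ and $\sigma_n$ omits $0$, so $\sigma_n\to0$ uniformly on $K$ by Koebe's theorem. From some index on, the sets $\sigma_n(K)$ are therefore an orbit of the local inverse of $f^s$, inside the parabolic basin of that germ. By connectedness they belong to a single axis, and by compactness they enter its petal $\Pi$.
\end{proof}

We say that a map has \emph{finite type} if it is a covering over $\C^*\setminus Z$ for some finite set $Z$. Polynomials have finite type.

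\begin{lemma}[Epstein \cite{Ep}]\label{lem:ft}
If $f$ has finite type, then so does its full horn map $F$.
\end{lemma}

\begin{proof}
Let $f$ be a covering over $\C^*\setminus S$, and let $D$ be a round disk compactly contained in $\C^*\setminus\alpha(S\cap B_f)$. Each component of $\alpha^{-1}(D)$ avoids $S$ and is an iterated preimage of a copy of $D$ in an attracting petal. So $\alpha$ maps it isomorphically onto $D$. A point $\zeta\in F^{-1}(D)$ represents a backward orbit in $\Pi$. Let $\sigma_n$ be the inverse branches of $\alpha$ on $D$ along this orbit. By Lemma~\ref{lem:back}, $\lim\beta\circ\sigma_n$ is an inverse branch of $F$ on $D$ through $\zeta$.
\end{proof}

\subsection{Quasiconformal deformations}

Quasiconformal homeomorphisms of $\C$ will always fix $0$, and $\mu_\eta$ denotes the Beltrami form of $\eta$. Let $F$ be a full horn map of a finite type map $f$, and let $\eta\colon\C\to\C$ be quasiconformal. Let $\chi$ have Beltrami form $\alpha^*\mu_\eta$ on $B_f$ and $0$ elsewhere. Let $\check\eta$ have Beltrami form $F^*\mu_\eta$ on $\dom F$ and $0$ elsewhere. Then
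\[
f^\eta=\chi\circ f\circ\chi^{-1}\qquad\text{and}\qquad F^\eta=\eta\circ F\circ\check\eta^{-1}
\]
are holomorphic. So are $\eta\circ\alpha\circ\chi^{-1}$ and $\check\eta\circ\beta\circ\chi^{-1}$, which identify the two cylinders of orbits of $f^\eta$ with $\C^*$. Hence $F^\eta$ is a full horn map of $f^\eta$. If $\Gamma$ is a model of $f$, then $\alpha^*\mu_\eta$ extends from $B_f^*$ to a $\Gamma$-invariant form on $X$. Straightening it gives a model $\Gamma^\eta$ of $f^\eta$ which is quasiconformally conjugate to $\Gamma$.

The following fact is standard; compare \cite{Ep,EM}.

\begin{lemma}\label{lem:isotopy}
Suppose that $F$ is a covering over $\C^*\setminus Z$, where $Z\subset\C^*$ is finite and non-empty. If $\eta$ and $\eta'$ are isotopic relative to $Z\cup\{0\}$, then $F^\eta$ and $F^{\eta'}$ differ by a linear map in the domain.
\end{lemma}

\begin{proof}
Put $\omega=\eta'^{-1}\circ\eta$. It has a lift to the universal cover of $\C^*\setminus Z$ that commutes with the deck group. This lift is quasiconformal and is the identity on the boundary circle, so it moves points a bounded hyperbolic distance. Lifting the isotopy by $F$, we get a quasiconformal map $\wt\omega$ of $O=F^{-1}(\C^*\setminus Z)$ with $F\circ\wt\omega=\omega\circ F$, which moves points a bounded hyperbolic distance in $O$. Its extension by the identity is therefore a homeomorphism of $\wh\C$. By Rickman's lemma \cite[Lemma 2]{DH}, the extension is quasiconformal and its Beltrami form vanishes almost everywhere off $O$. So we may take $\check\eta=\check\eta'\circ\wt\omega$, and then $F^\eta=F^{\eta'}$.
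\end{proof}

The last tool is a version for chains of a fact used in the surgery of parabolic basins \cite{Mc}. A proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:conj}
Let $\Gamma$ and $\Gamma'$ be chains on $X$ that induce the same permutation and have the same degrees. Then there is a quasiconformal homeomorphism $\theta$ of $X$, preserving each half-plane, such that $\theta\circ\Gamma=\Gamma'\circ\theta$ outside a compact set.
\end{lemma}

\section{Proof of the main theorem}

\subsection{Outline of the proof}

In Section~\ref{sub:cover} we decompose a horn map over an arbitrary disk in $\C^*$. This gives (c)$\Rightarrow$(d), and shows that principal horn maps are admissible.

The converse has three steps. We first build a chain whose critical points lie on prescribed orbits (Section~\ref{sub:star}). We then give the horn map a strongly attracting fixed point and pinch it to a parabolic one. This produces the required petals, each with the required critical points (Section~\ref{sub:pinch}). Finally, a surgery replaces the resulting Blaschke products by arbitrary ones of the same degrees (Section~\ref{sub:surgery}). The surgery can be done after any number of renormalizations, so the three steps can be repeated.

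\subsection{Covering properties of horn maps}\label{sub:cover}

Let $f\in\Dyn_\tau$ and let $F$ be its principal horn map. Take a chain $\Gamma$ with one cycle of half-planes $X_b$, $b\in\Z/m\Z$, such that $X_0=B_0$, $\Gamma(X_b)=X_{b+1}$ and $\Gamma^m=f^s$ on $X_0$. Its degrees are those of $\tau$, possibly with some $1$'s inserted. Extend $\phi$ to $X$ by $\phi\circ\Gamma=\phi+1/m$.

Put $\Omega=E^{-1}(\dom F)$. For $u\in\Omega$ and very negative $n$, the point $\phi_\rep^{-1}(u+n)$ lies in $B_f$. It lies in $B_0$, because $\Omega$ is connected and this holds when $\Im u$ is large. So there is a unique $\Gamma$-orbit $(\psi_t(u))_{t\in\Z}$ with $\psi_{nm}(u)=\phi_\rep^{-1}(u+n)$ for very negative $n$. The map $h=\phi\circ\psi_0$ satisfies
\[
E\circ h=F\circ E,\qquad h(u+1)=h(u)+1,\qquad\phi\circ\psi_t=h+t/m .
\]
The \emph{pattern} of the point $E(u)$ is the type that lists the local degrees greater than $1$ of $\Gamma$ along $(\psi_t(u))$, in the order of increasing $t$. Their product is the local degree of $F$ at $E(u)$. In particular, every critical value of $F$ has the form
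\begin{equation}\label{eq:cv}
E(\phi(x)-b/m),\qquad x\in X_b\text{ a critical point of }\Gamma .
\end{equation}

As in \cite[Proposition 4.5]{CR}, $\dom F$ is simply connected. Indeed, a Jordan curve in $\Omega$ can be translated into $\phi_\rep(\Pi)$. Its image under $\phi_\rep^{-1}$ then lies in the disk $B_0$, and so does the interior of that image. Thus $\Omega$ is simply connected, and the fundamental group of $E(\Omega)$ is generated by a small loop around $0$.

\begin{proposition}\label{prop:cover}
Let $D\subset\C^*$ be any disk, $W$ a component of $F^{-1}(D)$, and $\wt W$ a component of $E^{-1}(W)$. Define the \emph{virtual basins} $V_t=\psi_t(\wt W)$, $t\in\Z$.
\begin{enumerate}
\item The $V_t$ are pairwise disjoint disks. Each map $\Gamma\colon V_t\to V_{t+1}$ is proper, and it is an isomorphism when $|t|$ is large.
\item If $T$ is a large multiple of $m$, then $E\colon\wt W\to W$, $\psi_{-T}\colon\wt W\to V_{-T}$ and $\alpha\colon V_T\to D$ are isomorphisms. Hence $F\colon W\to D$ is equivalent to $\Gamma^{2T}\colon V_{-T}\to V_T$.
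\item Virtual basins that come from disjoint disks $D$ are disjoint.
\end{enumerate}
In particular, $F$ is admissible.
\end{proposition}

\begin{proof}
The set $E^{-1}(D)$ is a disjoint union of disks $U+n$, $n\in\Z$. Choose $U$ so that $\wt W$ is a component of $h^{-1}(U)$. Since $h$ commutes with integer translations, the covering $E\colon\wt W\to W$ is injective.

Let $V_t'$ be the component of $\phi^{-1}(U+t/m)$ in $X_{t\bmod m}$ that contains $V_t$. These sets are disks. The values of $\phi$ show that they are pairwise disjoint, and also prove point 3. Each $V_t'$ is a component of $\Gamma^{-1}(V'_{t+1})$, so $\Gamma\colon V_t'\to V_{t+1}'$ is proper and onto. As $\Gamma$ has finitely many critical points, this map is an isomorphism for $|t|\ge T$, where $T$ is a large multiple of $m$.

We show that $\phi\colon V_T'\to U+T/m$ is bijective. Two points with the same Fatou coordinate have orbits that merge, and all iterates of $\Gamma$ are injective on $V_T'$. This gives injectivity. Now take $z\in V'_T$ and a path $\gamma$ in $U+T/m$ starting at $\phi(z)$. For large $n$, the path $\gamma+n$ lifts under $\phi$ to a path in an attracting petal starting at $\Gamma^{nm}(z)$. The lift lies in $V'_{T+nm}=\Gamma^{nm}(V_T')$. Hence $\gamma\subset\phi(V_T')$, which gives surjectivity.

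We show that $\psi_{-T}\colon\wt W\to V'_{-T}$ is bijective. If $\psi_{-T}(u)=\psi_{-T}(u')$, then $\psi_t(u)=\psi_t(u')$ for all $t\le-T$, so $u=u'$. Let $\sigma_n\colon V'_{-T}\to V'_{-T-nm}$ be the inverse of $\Gamma^{nm}$. By Lemma~\ref{lem:back}, the sequence $\phi_\rep\circ\sigma_n+n+T/m$ is eventually defined and stationary on each compact set. Let $\sigma$ be its limit. The set $\sigma(V'_{-T})$ is connected, meets $\wt W$, and is mapped by $E$ into the domain of the full horn map. So it lies in $\Omega$. We have $\psi_{-T}\circ\sigma=\id$, so $h\circ\sigma$ takes values in $U$. Therefore $\sigma$ takes values in $\wt W$, and $\psi_{-T}$ is onto.

Since $T$ can be arbitrarily large, $V_t=V_t'$ for all $t$.
\end{proof}

\begin{corollary}\label{cor:forward}
Every parabolic map $g$ that is cover-equivalent to $F$ has a model whose scheme descends from $\tau$.
\end{corollary}

\begin{proof}
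Write $g=F\circ\varphi$. Since $\dom g$ is simply connected, the immediate basins $B_j$ of $g$ are disjoint disks in $\C^*$. Moreover $\varphi(B_j)$ is a component of $F^{-1}(B_{j+kp})$. Let $V_t[j]$ be the corresponding virtual basins. Then $g\colon B_j\to B_{j+kp}$ is equivalent to the composition of the maps
\begin{equation}\label{eq:induced}
\Gamma\colon V_t[j]\to V_{t+1}[j],\qquad -T\le t<T .
\end{equation}
The return map of $B_j$ is not an automorphism, since otherwise the Fatou coordinate would be an isomorphism from the disk $B_j$ onto $\C$. So the maps \eqref{eq:induced} are the links of a model of $g$.

Assign each of them to the link of $\Gamma$ of which it is a restriction. If it has degree $e$, then $V_t[j]$ contains $e-1$ critical points of that link, counted with multiplicity. All the $V_t[j]$ are disjoint, so the scheme descends from $\tau$.
\end{proof}

We call \eqref{eq:induced} the model \emph{induced} by $\Gamma$. The corollary proves the last assertion of Theorem~\ref{thm:main} and the implication (c)$\Rightarrow$(d). The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are trivial. It remains to prove Theorem~\ref{thm:tower}.

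\subsection{A chain with prescribed critical orbits}\label{sub:star}

Let $F$ be a principal horn map as above, with critical values in a finite set $Z\subset\C^*$. Consider an arc from $0$ to a point of $Z$ whose interior avoids $Z\cup\{0\}$. Its \emph{principal lift} is its lift under $F$ that starts at $0$. The lift exists because $F$ is admissible. Its endpoint depends only on the homotopy class of the arc relative to $Z\cup\{0\}$.

\begin{proposition}\label{prop:star}
Let $(d_b)_{b\in\Z/m\Z}$ be positive integers, and let $\tau$ list those that exceed $1$. Let $(\tau_j)_{0\le j<N}$ be types, not all empty, that descend from $\tau$. Put $v_j=E(j/N)$. There is a chain $\Gamma$ with one cycle and degrees $d_b$ such that, for any $f$ with model $\Gamma$, the principal horn map can be normalized in the range to satisfy:
\begin{enumerate}
\item its critical values are among the $v_j$;
\item the principal lift of $[0,v_j]$ ends at a point with pattern $\tau_j$.
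\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Folds.} For small $\delta>0$ put $\Lambda=\{|\Re w|<\min(\delta,-\Im w)\}$. For $e\ge2$ there is an orientation-preserving proper branched covering of $\C$ of degree $e$, with $0$ as its only critical point, which is the identity off $\Lambda$ and sends $-\ii y$ to $y$ for $y\ge0$. To construct it, take a map $re^{\ii\vartheta}\mapsto re^{\ii a(\vartheta)}$, where $a$ is a circle covering of degree $e$ that is the identity off $(-3\pi/4,-\pi/4)$ and sends $-\pi/2$ to $0$. Then conjugate by a homeomorphism that squeezes this sector horizontally onto $\Lambda$ and is the identity on the closed upper half-plane and on the imaginary axis. Conjugating further by a translation gives the \emph{fold} of degree $e$ at $x$, with support $x+\Lambda$. A fold of degree $1$ is the identity.

\emph{A topological map.} In $\Z/m\Z\times\C$ consider the distinct points
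\[
x_{j,t}=(t\bmod m,\ j/N+t/m),\qquad 0\le j<N,\quad t\in\Z .
\]
For each $j$, let $e_1,e_2,\dots$ be the entries of $\tau_j$. Choose $t_1<t_2<\cdots$ so that $e_l$ is assigned to the index $t_l\bmod m$, and put a fold of degree $e_l$ at $x_{j,t_l}$. Among all these fold points, let $(b_*,x_*)$ have the smallest second coordinate.

The unused critical points are placed as follows. For $0\le l\le m$, let $I_l$ be the vertical segment from $x_*-l/m$ to $y_l=x_*-l/m-\ii$ in the plane $b_*-l$. For $1\le l\le m$, put a fold at $y_l$, and choose its degree so that the total critical multiplicity in this plane is $d_{b_*-l}-1$. For small $\delta$ the supports of all the folds have disjoint closures, and they avoid $I_1,\dots,I_m$.

Let $\Gamma$ be the map that acts by each fold on its support and by the identity elsewhere, followed by $(b,w)\mapsto(b+1,w+1/m)$. It is a branched covering of degree $d_b$ on the plane $b$. It acts by translation on the closed upper half-planes, and on the union $P$ of the half-planes $\{\Re w>C\}$ for large $C$. Also $\Gamma(I_l)=I_{l-1}$ for $l\ge1$, and $\Gamma(I_0)$ is a real segment with $\Gamma(y_0)=(b_*+1,x_*+1+1/m)$. Thus every critical orbit falls on one of the orbits $(x_{j,t})_t$.

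\emph{The complex structure.} The open set $\bigcup_n\Gamma^{-n}(P)$ is completely invariant. It contains the closed upper half-planes and the segments $I_l$. Let $X_b$ be its component in the plane $b$ that contains the upper half-plane. Then $X_b$ contains all the critical points in that plane. It is an increasing union of components of the sets $\Gamma^{-n}(P)$. These are simply connected, because on each plane $\Gamma^n$ is topologically equivalent to a polynomial. So $X_b$ is simply connected, and the proper map $\Gamma\colon X_b\to X_{b+1}$ has degree $d_b$ by the Riemann--Hurwitz formula.

Extend the coordinate $w$ from $P$ to a function $\phi$ on $X=\bigsqcup X_b$ by $\phi\circ\Gamma=\phi+1/m$. Give $X$ the complex structure for which $\phi$ is holomorphic. Then $\Gamma$ is holomorphic, and $\phi=w$ on the closed upper half-planes. The map $\Gamma^m$ has degree at least $2$ and no fixed point, so it is not a polynomial. Hence each $X_b$ is a disk. The hyperbolic distance from $w+n$ to $w+n+1$ tends to $0$ in $P$, and hence in $X$. By Section~\ref{sub:models}, $\Gamma|_X$ is a chain in suitable coordinates.

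\emph{The horn map.} Let $f$ have model $\Gamma$. On $P\cap X_0$, its Fatou coordinate is an injective function of $w$ that commutes with $w\mapsto w+1$. Such a function extends to an injective entire map, so it is a translation. We may therefore take $\phi$ as the Fatou coordinate. Point 1 now follows from \eqref{eq:cv}.

On a high upper half-plane, $\psi_0\circ h^{-1}$ and $w\mapsto(0,w)$ are inverse branches of $\phi$ that conjugate $w+1$ to $\Gamma^m$. Both send a small disk far to the right into the attracting petal, where $\phi$ is injective. So they coincide. Let $u(y)$, $y\ge0$, be the lift under $h$ of the ray $j/N+\ii y$ that comes from $+\ii\infty$. For each $t$, the paths $\psi_t(u(y))$ and $(t\bmod m,\,j/N+t/m+\ii y)$ have the same image under $\phi$ and agree for large $y$. The second one avoids the critical points of $\phi$ for $y>0$, so they agree for all $y\ge0$. Hence $\psi_t(u(0))=x_{j,t}$, which proves point 2.
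\end{proof}

\subsection{Creating the petals}\label{sub:pinch}

\begin{proposition}\label{prop:pinch}
Let $\sch=(\tau_j)$ be a scheme of rotation number $p/q$ with $k$ cycles, and put $N=kq$. Let $f$ be a parabolic map of finite type whose model $\Gamma$ is given by Proposition~\ref{prop:star} for the family $(\tau_{j-kp})_j$. Then there is a quasiconformal map $\eta$ such that $R_{p/q,+}f^\eta$ has exactly $N$ attracting axes, and its model induced by $\Gamma^\eta$ has scheme $\sch$.
\end{proposition}

\begin{proof}
\emph{Step 1: an attracting horn map.}
Let $F$ be the full horn map of $f$, normalized in the range as in Proposition~\ref{prop:star}. By Lemma~\ref{lem:ft} it is a covering over $\C^*\setminus Z$, for a finite set $Z\subset\C^*$ that contains all the $v_j$. Choose $C$ with $e^{-C}<|z|<e^C$ on $Z$. Choose $0<\vartheta_1<\vartheta_2<1/N$ so that $Z$ avoids the closed sectors
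\[
\{rE(\vartheta):\ \vartheta_1\le\vartheta-j/N\le\vartheta_2\}.
\]
Let $S_j$ be the complementary open sector that contains $v_j$.

Normalize $F$ in the domain so that $F'(0)=\lambda=e^{-a}E(p/q)$ with $a>0$. Let $\kappa$ be the linearizing map on the whole attracting basin of $0$, with $\kappa\circ F=\lambda\kappa$ and $\kappa'(0)=1$. As $a\to\infty$ we have $F(z)=\lambda z(1+O(\lambda z))$ on compact sets, so $\kappa(z)/z\to1$ on compact sets. Fix $a>2C$ so large that:
\begin{itemize}
\item $\kappa$ has an inverse branch $\kappa^{-1}$ on $\{|\zeta|<e^C\}$ that fixes $0$;
\item each $z\in Z\cap S_j$ equals $\kappa^{-1}(\zeta)$ for some $\zeta\in S_j$ with $e^{-C}<|\zeta|<e^C$;
\item this branch maps $S_j$ into a sector of angle less than $2\pi$ that contains no $v_{j'}$ with $j'\ne j$.
\end{itemize}
Put $P=\{\Re w>-C\}$ and
\[
\Sigma=\{w\in P:\ -2\pi\vartheta_1<\Im w<2\pi(1/N-\vartheta_2)\}.
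\]
Each $z\in Z\cap S_j$ equals $\kappa^{-1}(v_je^{-w_z})$ with $w_z\in\Sigma$ and $\Re w_z<C$. Join $w_z$ to $+\infty$ by an arc $\ell_z\subset\Sigma$ that is eventually horizontal. Take these arcs disjoint for points of the same sector. The \emph{legs}
\[
L_z=\{0\}\cup\kappa^{-1}(v_je^{-\ell_z}),\qquad z\in Z,
\]
meet only at $0$. The leg $L_{v_j}$ is homotopic to $[0,v_j]$ relative to $\{0,v_0,\dots,v_{N-1}\}$. So its principal lift ends at a point with pattern $\tau_{j-kp}$.

\emph{Step 2: stretching.}
For $M\ge1$, let $\sigma_M\colon\R\to\R$ be the piecewise affine homeomorphism that fixes $0$, has slope $1$ off $[\vartheta_1,\vartheta_2]+\frac1N\Z$, has constant slope on these intervals, and satisfies $\sigma_M(\vartheta+1/N)=\sigma_M(\vartheta)+M/N$. The quasiconformal map
\[
\omega_M(rE(\vartheta))=r^{1/M}E(\sigma_M(\vartheta)/M)
\]
conjugates multiplication by $\lambda$ to multiplication by $\lambda_M=e^{-a/M}E(p/q)$. Let $\eta_M$ have the Beltrami form of $\omega_M\circ\kappa$ on the attracting basin, and $0$ elsewhere. This form is $F$-invariant and vanishes off $\dom F$. So we may take $\check\eta_M=\eta_M$, and
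\[
F_M=\eta_M\circ F\circ\eta_M^{-1}=F^{\eta_M},\qquad F_M'(0)=\lambda_M .
\]
On $\{w\in P:|\Im w|<\pi M/N\}$ define
\[
\Psi_{j,M}(w)=\eta_M\circ\kappa^{-1}\circ\omega_M^{-1}(v_je^{-w/M}).
\]
These $N$ maps are univalent, have disjoint images in $\C^*$, tend to $0$ as $\Re w\to+\infty$, and satisfy
\begin{equation}\label{eq:Psi}
F_M\circ\Psi_{j,M}(w)=\Psi_{j+kp,M}(w+a).
\end{equation}
On $\Sigma$ we have $\Psi_{j,M}(w)=\eta_M\circ\kappa^{-1}(v_je^{-w})$. Hence $\eta_M(L_z)=\{0\}\cup\Psi_{j,M}(\ell_z)$ for $z\in Z\cap S_j$.

\emph{Step 3: the legs converge.}
On the component of its domain that contains $0$, the map $F_M^q$ is admissible by Proposition~\ref{prop:cover}. It has at most $qN$ critical values. It is not linear, since $F_M$ has a critical point. Rescale $\eta_M$ so that $\rho(F_M^q)=1$, and let $\xi_M\colon\D\to\C$ be the inverse branch of $F_M^q$ fixing $0$. It is univalent and $\xi_M'(0)\to1$. From now on, $M$ tends to infinity along a sequence for which $\xi_M$ has a limit $\xi$. By Lemma~\ref{lem:notid}, $\xi\ne\id$.

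\begin{claim*}
For all $\eps,Y>0$ there is $M_0$ such that $|\Psi_{j,M}(w)|<\eps$ whenever $M\ge M_0$, $\Re w\ge M_0$ and $|\Im w|\le Y$.
\end{claim*}

To prove this, decrease $\eps$ so that $\eps<1$ and $\xi$ has no fixed point on $\{|z|=\eps\}$. There is $\delta>0$ such that $|\xi_M(z)/z-1|\ge\delta$ on this circle for large $M$. If the claim fails for a large $M_0$, we can move $w$ to the right until we reach the last point where $|\Psi_{j,M}(w)|=\eps$. By \eqref{eq:Psi} and analytic continuation from $+\infty$,
\[
\xi_M(\Psi_{j,M}(w))=\Psi_{j,M}(w-qa).
\]
But $\Psi_{j,M}$ is univalent and omits $0$ on a disk about $w$ of radius at least $M_0/N$. Koebe's quarter theorem gives $\Psi_{j,M}'/\Psi_{j,M}=O(1/M_0)$ on $[w-qa,w]$. So $\delta=O(1/M_0)$, a contradiction. The claim is proved.

By the claim and Koebe's theorem, the $\Psi_{j,M}$ are locally bounded. After a further extraction they converge to maps $\Psi_j$ on $P$, and the convergence is uniform on the arcs $\ell_z$. Each $\Psi_j$ is either univalent or identically $0$.

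We exclude the second case. The map $F_M^{q-1}\circ\xi_M$ is an inverse branch of $F_M$ on $\D$. If $\tau_{j-kp}$ is non-empty, then the principal lift of $\eta_M(L_{v_j})$ ends at a critical point. So this leg is not contained in $\D$, and $\Psi_j\not\equiv0$. The same inverse branch has derivative $1/\lambda_M$ at $0$. By the claim, it sends $\Psi_{j,M}(w)$ to $\Psi_{j-kp,M}(w-a)$ for large real $w$ and large $M$. By Koebe's theorem, $\Psi_j\not\equiv0$ therefore implies $\Psi_{j-kp}\not\equiv0$. Every class modulo $k$ has a non-empty type, so all the $\Psi_j$ are univalent. By Hurwitz's theorem their images are disjoint and avoid $0$.

Thus the legs $\eta_M(L_z)$ converge uniformly to arcs $L_z^\infty=\{0\}\cup\Psi_j(\ell_z)$ that meet only at $0$. Write $z^\infty=\Psi_j(w_z)$ for their endpoints.

\emph{Step 4: the limit is a horn map.}
For large $M$, choose diffeomorphisms $\pi_M$ of $\C$ with $\pi_M(\eta_M(z))=z^\infty$ for all $z\in Z$. Take them equal to the identity on fixed neighbourhoods of $0$ and $\infty$, and tending to the identity in the $C^1$ topology. For large $M$, the arc $\pi_M\circ\eta_M(L_z)$ is homotopic to $L_z^\infty$ relative to the marked points. Indeed, the two arcs are uniformly close, and near each end they stay in a once-punctured disk.

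The legs cut the sphere into a disk with the single puncture $\infty$. By the Alexander method \cite[Section 2.3]{FM}, an orientation-preserving homeomorphism is determined up to isotopy by the homotopy classes of the images of the legs. So for large $M$ the maps $\pi_M\circ\eta_M$ are all isotopic, relative to $Z\cup\{0\}$, to one of them. Call it $\eta$. The star $\bigcup L_z^\infty$ is isotopic to $\eta(\bigcup L_z)$.

Normalize $F_\infty=F^\eta$ in the domain by $F_\infty'(0)=E(p/q)$, so that $F_\infty=\wh R_{p/q,+}f^\eta$. Since $\eta_M$ is isotopic to $\pi_M^{-1}\circ\eta$, Lemma~\ref{lem:isotopy} gives
\[
F_M=\pi_M^{-1}\circ F_\infty\circ\nu_M^{-1},
\]
where $\nu_M$ is quasiconformal, with dilatation at most that of $\pi_M$. This identity shows that $\nu_M$ is conformal on a fixed neighbourhood of $0$, with $\nu_M'(0)=e^{a/M}\to1$. Hence $\nu_M\to\id$, and $F_M\to F_\infty$ near $0$.

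\emph{Step 5: the immediate basins of the limit.}
Passing to the limit in \eqref{eq:Psi} gives
\begin{equation}\label{eq:limit}
F_\infty\circ\Psi_j(w)=\Psi_{j+kp}(w+a)
\end{equation}
near large real values of $w$. Since $a>2C$, the disk $\Psi_{j+kp}(P+a)$ avoids $\eta(Z)\cup\{0\}$. So the inverse branch of $F_\infty$ given by \eqref{eq:limit} extends to this disk, and \eqref{eq:limit} holds on all of $P$. By the claim, the orbits of points of $\Psi_j(P)$ tend to $0$. Hence $F_\infty$ is a parabolic map, and the connected $F_\infty^q$-invariant set $\Psi_j(P)$ lies in an immediate basin, which we call $B_j$.

The $B_j$ are distinct. Indeed, $\Psi_j$ induces a non-constant holomorphic map from $\C/qa\Z$ to the attracting cylinder of $B_j$, which is onto by Picard's theorem. So $\Psi_j(P)$ absorbs every $F_\infty^q$-orbit in $B_j$, while the sets $\Psi_j(P)$ are disjoint. There is no other immediate basin: by Corollary~\ref{cor:forward} each cycle of immediate basins contains a critical value of the principal horn map, and these values are among the points $\eta(v_j)\in B_j$. The arcs $L^\infty_{v_j}$ are tangent to the axes and have the same cyclic order as the $L_{v_j}$. So the numbering is counterclockwise.

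Finally, $L^\infty_{v_j}$ is homotopic to $\eta(L_{v_j})$, and quasiconformal conjugacy preserves patterns. So the principal lift of $L^\infty_{v_j}$ ends at a point $\zeta_j$ with pattern $\tau_{j-kp}$. By \eqref{eq:limit} this lift starts in $B_{j-kp}$, so $\zeta_j\in B_{j-kp}$. The proper map $F_\infty\colon B_{j-kp}\to B_j$ between disks has no critical value except possibly $\eta(v_j)$. Its degree is therefore its local degree at $\zeta_j$, which is $\deg\tau_{j-kp}$.

The virtual basins $V_t[j-kp]$ contain the orbit attached to $\zeta_j$. The degree of each induced link is at least the local degree on this orbit, and the products of the two sequences of degrees are equal. So the sequences are equal, and the induced model has scheme $\sch$.
\end{proof}

\subsection{Surgery on towers}\label{sub:surgery}

A \emph{tower} is a sequence of parabolic maps $f_0,\dots,f_n$, $n\ge0$, with models $\Gamma_i$ on spaces $X^{(i)}$, subject to the following conditions. The map $f_0$ is a polynomial. For $i<n$, the map $f_i$ has one cycle of axes, $f_{i+1}$ is a full renormalization of $f_i$, and $\Gamma_{i+1}$ is induced by $\Gamma_i$. We write $f_{i+1}\circ\beta_i=\alpha_i$. Two towers are \emph{similar} if their polynomials have the same degree and, at every level, they have the same rotation number, sign, number of axes, and degrees of links between successive immediate basins.

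\begin{proposition}\label{prop:surgery}
Consider a tower, a chain $\Gamma'$ on $X^{(n)}$, and a quasiconformal map $\theta$ that preserves each half-plane and satisfies $\theta\circ\Gamma_n=\Gamma'\circ\theta$ outside a compact set. Then there is a similar tower $f_0',\dots,f_n'$ whose last model is $\Gamma'$.

If $\theta$ is a conjugacy everywhere, then $f_n'$ is the quasiconformal conjugate of $f_n$ given by the invariant Beltrami form that equals $\mu_\theta$ on $B^*_{f_n}$ and vanishes off $B_{f_n}$.
\end{proposition}

\begin{proof}
\emph{Step 1: altering the models.}
Put $\wt\Gamma_n=\theta^{-1}\circ\Gamma'\circ\theta$ and $O_n=X^{(n)}$. Suppose that $\wt\Gamma_{i+1}$ and $O_{i+1}\subset X^{(i+1)}$ are defined. Each virtual basin $V_t[j]\subset X^{(i)}$ is a copy of a half-plane of $X^{(i+1)}$. It is a copy of $B_j$ if $t\le-T$, of $B_{j+kp}$ if $t\ge T$, and of an intermediate half-plane otherwise. Define $\wt\Gamma_i$ to be the copy of $\wt\Gamma_{i+1}$ on $V_t[j]$ for $-T\le t<T$, and to be $\Gamma_i$ elsewhere. Let $O_i$ be the union of the copies of $O_{i+1}$ in all the virtual basins. Then:
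\begin{enumerate}
\item[(i)] $\wt\Gamma_i$ is quasiregular and equals $\Gamma_i$ off a compact subset of $O_i$, and both maps send $O_i$ into itself;
\item[(ii)] the number of visits of a $\wt\Gamma_i$-orbit to this compact set is bounded.
\end{enumerate}
Property (i) follows by descending induction. Property (ii) holds for $i=n$ because the iterates of $\Gamma'$ tend to $\infty$ uniformly on compact sets. It holds for $i<n$ because an orbit visits each virtual basin at most once.

\emph{Step 2: altering the maps.}
By increasing induction we construct quasiregular maps $\wt f_i$ on $\dom f_i$, of bounded dilatation, such that:
\begin{enumerate}
\item[(iii)] on $B^*_{f_i}$, the map $\wt f_i$ is the first return map of $\wt\Gamma_i$;
\item[(iv)] there is a compact set $K_i\subset O_i\cap B^*_{f_i}$ that contains both $f_i(z)$ and $\wt f_i(z)$ whenever they differ.
\end{enumerate}
Define $\wt f_0$ by (iii) on $B^*_{f_0}$, and let it equal $f_0$ elsewhere. Then (iv) follows from (i).

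Suppose that $\wt f_i$ is constructed. By (iv) it equals $f_i$ near $0$. An orbit in $B_{f_i}$ makes at most one altered step before it enters $B^*_{f_i}$, and boundedly many afterwards by (ii). So $\wt f_i$ has the same parabolic basin as $f_i$. For $i<n$, the locally stationary limit $\wt\alpha_i=\lim_l\alpha_i\circ\wt f_i^{\,l}$ is therefore quasiregular on $B_{f_i}$, with bounded dilatation. Take the repelling petal so small that the alteration does not affect it, and define $\wt f_{i+1}$ by
\[
\wt f_{i+1}\circ\beta_i=\wt\alpha_i,\qquad\wt f_{i+1}(0)=0 .
\]

On a virtual basin, viewed as a half-plane of $X^{(i+1)}$, the maps $\alpha_i$ and $\wt\alpha_i$ are the compositions of the remaining links of $\Gamma_{i+1}$ and of $\wt\Gamma_{i+1}$ up to $B_{j+kp}$. This gives (iii) for $i+1$. It also shows that $K_{i+1}=\alpha_i(K_i)\cup\wt\alpha_i(K_i)$ lies in $O_{i+1}\cap B^*_{f_{i+1}}$. If $\alpha_i(z)\ne\wt\alpha_i(z)$, then the two orbits of $z$ separate at some time, and at that time both are in $K_i$. This gives (iv) for $i+1$.

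\emph{Step 3: straightening.}
The form $\mu_\theta$ is $\wt f_n$-invariant on $B^*_{f_n}$. Pull it back to $B_{f_n}$ by the iterates of $\wt f_n$, and extend it by $0$. Call the result $\mu_n$. By descending induction, let $\mu_i$ equal $\wt\alpha_i^{\,*}\mu_{i+1}$ on $B_{f_i}$ and $0$ elsewhere. By Step 2, each $\mu_i$ has bounded dilatation and is $\wt f_i$-invariant. Moreover $\beta_i^*\mu_{i+1}=\mu_i$ on the repelling petal. Indeed, both sides vanish off $B_{f_i}$, and on $B_{f_i}$ we have
\[
\beta_i^*\mu_{i+1}=\beta_i^*\wt f_{i+1}^{\,*}\mu_{i+1}=\wt\alpha_i^{\,*}\mu_{i+1}=\mu_i .
\]

Let $\chi_i$ integrate $\mu_i$, and put $f_i'=\chi_i\circ\wt f_i\circ\chi_i^{-1}$. This map is holomorphic, and near $0$ it is quasiconformally conjugate to $f_i$. The map $f_0'$ is a polynomial of the same degree as $f_0$. The holomorphic maps $\chi_{i+1}\circ\wt\alpha_i\circ\chi_i^{-1}$ and $\chi_{i+1}\circ\beta_i\circ\chi_i^{-1}$ identify the two cylinders of orbits of $f_i'$ with $\C^*$. So $f'_{i+1}$ is a full renormalization of $f_i'$, with the same rotation number and sign as before.

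The form $\mu_i$ extends from $B^*_{f_i}$ to a $\wt\Gamma_i$-invariant form on $X^{(i)}$. Straightening it turns $\wt\Gamma_i$ into a model $\Gamma_i'$ of $f_i'$ with unchanged degrees, and we may take $\Gamma_n'=\Gamma'$. The altered orbits attached to the points of $B_j$ still fill the sets $V_t[j]$, and there both the map and the form are copies of those on $X^{(i+1)}$. So $\Gamma'_{i+1}$ is induced by $\Gamma_i'$. If $\theta$ is a conjugacy everywhere, then $\wt f_i=f_i$ for all $i$, which gives the last assertion.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
Put $d=\deg\tau$. The polynomial $(1+z/d)^d-1$ has one attracting axis at $0$, and its only critical point lies in the immediate basin. On that basin it is equivalent to $z^d$, so it has a model with the degrees of $\tau$. This is a tower with $n=0$.

Suppose that we have a tower $f_0,\dots,f_{i-1}$ whose models have the required schemes. Assume first that $\eps_i=+$. By Lemma~\ref{lem:conj} and Proposition~\ref{prop:surgery}, we may pass to a similar tower whose last model is the chain required in Proposition~\ref{prop:pinch} for $\sch_i$. Its last map $f_{i-1}$ has finite type by Lemma~\ref{lem:ft}. Let $\eta$ be given by Proposition~\ref{prop:pinch}. By the last assertion of Proposition~\ref{prop:surgery}, there is a similar tower that ends with $f_{i-1}^\eta$ and $\Gamma_{i-1}^\eta$. Append $\wh R_{p_i/q_i,+}f_{i-1}^\eta$ with its induced model, which has scheme $\sch_i$. If $\eps_i=-$, use the complex conjugates of Propositions~\ref{prop:star} and~\ref{prop:pinch}.

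After $n$ steps the last model has scheme $\sch_n$. Write each $H_j$ as a composition of elements of $\NN$ with the degrees prescribed by $\sch_n$; the factors can be normalized as in Section~\ref{sub:models}. After inserting identity links, these factors form a chain with the same degrees as the last model. Apply Lemma~\ref{lem:conj} and Proposition~\ref{prop:surgery} once more.
\end{proof}

This also completes the proof of Theorem~\ref{thm:main}.

\section{Generalisations}\label{sec:gen}

We first consider infinitely many renormalizations.

\begin{corollary}\label{cor:infinite}
Let $\tau_0,\tau_1,\dots$ be non-empty types, each descending from the previous one. For any rational numbers $p_i/q_i$ and signs $\eps_i$, there is a polynomial $f_0\in\Dyn_{\tau_0}$ of degree $\deg\tau_0$ such that $f_i=R_{p_i/q_i,\eps_i}f_{i-1}$ belongs to $\Dyn_{\tau_i}$ for all $i\ge1$.
\end{corollary}

\begin{proof}
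The sum $\sum(e-1)$ over the entries of $\tau_i$ does not increase. Once it is constant, the number of entries does not decrease, and it is bounded. So there is $n\ge1$ such that every $\tau_i$ with $i\ge n$ is a permutation of $\tau_n$. Apply Theorem~\ref{thm:tower} with schemes that have $\tau_i$ as their only non-empty member. Choose the return map of $f_n$ equivalent to $z^d$, where $d=\deg\tau_n$. This map has every type of degree $d$.

Suppose that the return map of $f_i$ is equivalent to $z^d$. Then $f_{i+1}$ is a parabolic map \cite[Section 5]{CR}. Use Corollary~\ref{cor:forward} with the chain that has a single link. Its only critical point lies in at most one virtual basin. So $f_{i+1}$ has one cycle of axes, and its return map is again equivalent to $z^d$.
\end{proof}

Next, let $f$ have any number of cycles of axes. Each attracting axis still has an upper and a lower principal horn map, defined with an iterate of $f$ tangent to the identity and with the basin of that axis. Proposition~\ref{prop:cover} applies to them, since its proof involves only that axis and an adjacent repelling petal. The role of $Rf$ is now played by compositions of such horn maps, which depend on a gate structure \cite{Ou}. The following statement covers all such compositions.

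\begin{theorem}\label{thm:several}
For $1\le l\le r$, let $F_l$ fix $0$ and be cover-equivalent to a principal horn map of an axis on whose immediate basin the return map has type $\tau_l$. Let $g$ be the restriction of $F_r\circ\dots\circ F_1$ to the component of its domain that contains $0$. Let $W_1,\dots,W_n$ be distinct periodic components of attracting or parabolic basins of $g$, none of which contains $0$.

Then each $g\colon W_j\to g(W_j)$ is a proper map between disks. These maps have types that, taken together, descend from the concatenation of $\tau_1,\dots,\tau_r$.
\end{theorem}

\begin{proof}
The domain of $g$ is simply connected. The components $W_j'$ of the basins that contain the sets $g(W_j)$ are therefore simply connected. By periodicity they are distinct and avoid $0$. Each $W_j$ is a component of $g^{-1}(W_j')$. Pull the $W_j'$ back to the $W_j$ by $F_r,\dots,F_1$ in turn. By Proposition~\ref{prop:cover}, each step yields pairwise disjoint disks in $\C^*$, on which $F_l$ is proper. The count in the proof of Corollary~\ref{cor:forward} shows that the types at this step descend from $\tau_l$. It remains to concatenate them.
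\end{proof}

We do not prove a converse to Theorem~\ref{thm:several}. We also leave open whether, in Corollary~\ref{cor:infinite}, one can prescribe at infinitely many levels how the critical points are shared among the immediate basins.

\appendix
\section{Proof of Lemma~\ref{lem:conj}}\label{app}

We use the pull-back argument of \cite{MSS}. Interpolate the coefficients $a_l$ and $x_l$ of the links linearly. This gives chains $\Gamma_\zeta$, $\zeta\in[0,1]$, from $\Gamma$ to $\Gamma'$. They extend to a holomorphic family of rational maps on a finite union of spheres, for $\zeta$ in a complex neighbourhood of $[0,1]$. The conclusion of the lemma is an equivalence relation between chains. So it suffices to compare a given $G=\Gamma_{\zeta_0}$ with $\Gamma_\zeta$ for real $\zeta$ in a small disk $\Delta$ centred at $\zeta_0$.

For $\zeta\in\Delta$, the return maps have a parabolic point at $\infty$ with two attracting axes, and their Fatou coordinates depend holomorphically on $\zeta$. Let $P_0\subset X$ be a forward invariant union of attracting petals of $G$, one in each half-plane. Choose it so that no critical orbit meets $\partial P_0$. The Fatou coordinates give a holomorphic motion $\theta_\zeta$ of $P_0$ that conjugates $G$ to $\Gamma_\zeta$. The sets $P_l=G^{-l}(P_0)$ increase to $X$. Let $Q'$ be a union of small disjoint disks about the critical values of $G$ in $X$, whose closures avoid every $\partial P_l$. Put $Q=G^{-1}(Q')$, which is relatively compact in $X$.

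We extend $\theta_\zeta$ inductively to a holomorphic motion of $P_l$ such that
\begin{gather*}
\theta_\zeta\circ G=\Gamma_\zeta\circ\theta_\zeta\ \text{ on }P_l\setminus Q,\qquad
\Gamma_\zeta\circ\theta_\zeta(Q\cap P_l)\subset\theta_\zeta(Q'\cap P_l),\\
\theta_\zeta(P_l)=\Gamma_\zeta^{-l}(\theta_\zeta(P_0)).
\end{gather*}
Suppose that this is done for $l$. Holomorphic motions are equicontinuous. So after shrinking $\Delta$, the set $\theta_\zeta(P_l\setminus Q')$ contains no critical value of $\Gamma_\zeta$. For $z\in P_{l+1}\setminus Q$, the equation $\Gamma_\zeta(y)=\theta_\zeta(G(z))$ then has a unique holomorphic solution $y=\theta_\zeta(z)$ equal to $z$ at $\zeta_0$. It agrees with the earlier definition on $P_l\setminus Q$. Distinct solutions never meet, and the inclusion above keeps them out of $\theta_\zeta(Q\cap P_l)$. The remaining components of $Q$ in $P_{l+1}$ are finitely many Jordan domains whose boundaries already move. Extend the motion to them by S\l odkowski's theorem \cite{Sl}, which says that every holomorphic motion over a disk extends to the whole sphere. Each of them is sent onto the corresponding component of the preimage of $\theta_\zeta(Q'\cap P_l)$. This completes the induction step.

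Once $Q'\subset P_l$, shrink $\Delta$ so that every critical value of $\Gamma_\zeta$ lies either in $\theta_\zeta(Q')$ or in the basin of the opposite axis. From then on no shrinking is needed. We obtain a holomorphic motion of $X$ over a fixed disk $\Delta$, so each $\theta_\zeta$ is quasiconformal by the $\lambda$-lemma. For real $\zeta$ its image is $\bigcup_l\Gamma_\zeta^{-l}(\theta_\zeta(P_0))=X$, and it conjugates $G$ to $\Gamma_\zeta$ outside $Q$. \qed

\begin{thebibliography}{MSS}

\bibitem[BEE]{BEE} X. Buff, J. \'Ecalle and A. Epstein, \emph{Limits of degenerate parabolic quadratic rational maps}, Geom. Funct. Anal. 23 (2013), 42--95.

\bibitem[Ch\'e]{Che} A. Ch\'eritat, \emph{Near parabolic renormalization for unicritical holomorphic maps}, Arnold Math. J. 8 (2022), 169--270.

\bibitem[CR]{CR} A. Ch\'eritat and P. Roesch, \emph{Some invariant classes for parabolic renormalization in the multicritical case}, arXiv:2510.13305 (2025).

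\bibitem[CT]{CT} G. Cui and Tan Lei, \emph{Hyperbolic-parabolic deformations of rational maps}, Sci. China Math. 61 (2018), 2157--2220.

\bibitem[DH]{DH} A. Douady and J. H. Hubbard, \emph{On the dynamics of polynomial-like mappings}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985), 287--343.

\bibitem[EM]{EM} C. J. Earle and C. McMullen, \emph{Quasiconformal isotopies}, in: Holomorphic Functions and Moduli I, Springer, 1988, 143--154.

\bibitem[Eps]{Ep} A. L. Epstein, \emph{Towers of finite type complex analytic maps}, PhD thesis, City University of New York, 1993.

\bibitem[FM]{FM} B. Farb and D. Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

\bibitem[LY]{LY} O. E. Lanford III and M. Yampolsky, \emph{Fixed Point of the Parabolic Renormalization Operator}, Springer, 2014.

\bibitem[MSS]{MSS} R. Ma\~n\'e, P. Sad and D. Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 193--217.

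\bibitem[McM]{Mc} C. McMullen, \emph{Automorphisms of rational maps}, in: Holomorphic Functions and Moduli I, Springer, 1988, 31--60.

\bibitem[Mil]{Mil} J. Milnor, \emph{Hyperbolic components}, with an appendix by A. Poirier, Contemp. Math. 573 (2012), 183--232.

\bibitem[Oud]{Ou} R. Oudkerk, \emph{The parabolic implosion: Lavaurs maps and strong convergence for rational maps}, Contemp. Math. 303 (2002), 79--105.

\bibitem[Pet]{Pe} C. L. Petersen, \emph{No elliptic limits for quadratic maps}, Ergodic Theory Dynam. Systems 19 (1999), 127--141.

\bibitem[Shi]{Shi} M. Shishikura, \emph{The Hausdorff dimension of the boundary of the Mandelbrot set and Julia sets}, Ann. of Math. 147 (1998), 225--267.

\bibitem[S\l o]{Sl} Z. S\l odkowski, \emph{Holomorphic motions and polynomial hulls}, Proc. Amer. Math. Soc. 111 (1991), 347--355.

\bibitem[Zh1]{Zh1} R. Zhang, \emph{On dynamical parameter space of cubic polynomials with a parabolic fixed point}, J. London Math. Soc. 110 (2024), e70038.

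\bibitem[Zh2]{Zh2} R. Zhang, \emph{Parabolic implosion in the parameter space of cubic polynomials}, arXiv:2508.16430 (2025).

\end{thebibliography}

\end{document}
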